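\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\maps}{\colon}
\newcommand{\To}{\Rightarrow}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sym}{\mathbb S}
\newcommand{\A}{\mathsf A}
\newcommand{\D}{\mathsf D}
\newcommand{\LL}{\mathsf L}
\newcommand{\R}{\mathsf R}
\newcommand{\X}{\mathsf X}
\newcommand{\Rig}{\mathsf{Rig}}
\newcommand{\Ring}{\mathsf{Ring}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\Schur}{\mathsf{Schur}}
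\newcommand{\FinVect}{\mathsf{FinVect}}
\newcommand{\CCat}{\mathbf{Cat}}
\newcommand{\TRig}{2\text{-}\mathbf{Rig}}

\title{A short proof that Schur functors form a plethory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baez, Moeller and Trimble showed that the category of Schur functors is a `2-plethory', and that this structure descends to a rig-plethory of positive symmetric functions and a ring-plethory of all symmetric functions. We give a short proof of their theorem. The plethory axioms are read off from the generators of free 2-rigs. Additive inverses come from setting $m=-1$ in the polynomial that gives the dimension of a Schur functor applied to an $m$-dimensional vector space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Symmetric and exterior powers make sense for vector spaces, group representations, vector bundles and much else. The recipe is always to take a tensor power and cut it down using a representation of a symmetric group. Finite direct sums of such operations are called Schur functors. We can add, multiply and compose them, and we can expand their values on a direct sum or a tensor product. All this passes to their Grothendieck ring $\Lambda$, the ring of symmetric functions, where it forms a structure known as a `plethory' \cite{TW,BW}.

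The model for such a structure is $\Z[x]$. A homomorphism from $\Z[x]$ to a ring $C$ amounts to an element of $C$, so these homomorphisms again form a ring. Its addition and multiplication come from two `co-operations' $\Z[x]\to\Z[x_1,x_2]$, given by
\[ x\mapsto x_1+x_2, \qquad x\mapsto x_1x_2 . \]
In general a ring $B$ is a `biring' when $\Ring(B,-)$ is lifted to an endofunctor of $\Ring$, and a `ring-plethory' when this endofunctor is made into a comonad. For $\Z[x]$ the comonad is the identity, and it records the substitution of one polynomial into another. The same definitions work for rigs, that is, rings in which negatives are not required.

Baez, Moeller and Trimble \cite{BMT} found that Schur functors play the role of polynomials one categorical level up. Fix a field $k$ of characteristic zero.

\begin{defn}
A \define{linear category} is an essentially small category whose hom-sets are $k$-vector spaces and whose composition is bilinear. It is \define{Cauchy complete} if it has finite direct sums and its idempotents split. A \define{2-rig} is a Cauchy complete linear category with a symmetric monoidal structure that is bilinear on morphisms.
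\end{defn}

The isomorphism classes of objects in a 2-rig $\R$ form a rig $J(\R)$ under $\oplus$ and $\otimes$. Its group completion is the Grothendieck ring $K(\R)$. The following theorem collects the main results of \cite{BMT}; the remaining terms are defined in Sections \ref{sec:schur} and \ref{sec:plethories}.

\begin{thm}\label{thm:main}
Let $\A$ be the free 2-rig on one generator.
\begin{enumerate}
\item The category of Schur functors is equivalent to the category of polynomial species, and to the underlying category of $\A$. The 2-rig $\A$ underlies a 2-plethory whose plethysm is composition of Schur functors.
\item The co-operations and plethysm of $\A$ induce a rig-plethory structure on $\Lambda_+=J(\A)$.
\item This extends to a ring-plethory structure on $\Lambda=K(\A)$.
\end{enumerate}
\end{thm}

Most of the effort in \cite{BMT} goes into (2) and (3). For (2), plethories are first characterized by conditions on their co-operations, and each condition is then carried down from 2-rigs by a change of enrichment. For (3), a co-negation is built from $\Z/2$-graded Schur functors, and its defining equation is proved using chain complexes, homology and Euler characteristics. The classical route runs the other way. One constructs the plethory $\Lambda$ from symmetric functions \cite{TW,BW}, identifies it with $K(\A)$ by characters \cite[Ch.~I, App.~A]{Mac}, and restricts it to $\Lambda_+$ using Schur positivity, as Borger does \cite{Borger}.

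We replace these arguments by two observations. Write $W(C)$ for the set of rig maps $\Lambda_+\to C$. First, any $n$ elements of $W(C)$ are the images of the generators of the free 2-rig on $n$ objects under a map preserving sums and products. So every axiom need only be checked on these generators, where it is immediate. Second, a rig is a ring as soon as $1$ has a negative. So all of (3) comes down to finding the single element $-1\in W(\Z)$, and we find it by polynomial interpolation.

The proof rests on three textbook results, stated where they are used: the coherence theorem for symmetric monoidal categories, the 2-categorical Yoneda lemma, and the fact that the group algebra $k[S_n]$ is a product of matrix algebras over $k$. All three are also used in \cite{BMT}. We assume no result of that paper, and the proof needs no theory of symmetric functions.

Several ideas here are borrowed. Our proof of (1) follows the strategy of \cite{BMT}, and the K\"unneth formula in Lemma \ref{lem:kunneth} is theirs, proved from the same input. Getting a plethory from representability and a K\"unneth formula is the method used for unstable cohomology operations by Boardman, Johnson and Wilson \cite{BJW} and by Stacey and Whitehouse \cite{SW}. Evaluating a symmetric function at an integer is classical, and extension to negative arguments by polynomiality is familiar from virtual species \cite{Yeh}, \cite[Sec.~2.5.2]{Travis}. What we contribute is the way these ideas combine to prove (2) and (3).

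\subsection*{Outline of the paper}

Section \ref{sec:schur} constructs free 2-rigs and classifies Schur functors. Section \ref{sec:plethories} recalls plethories and 2-plethories and finishes the proof of (1). We prove (2) in Section \ref{sec:rig} and (3) in Section \ref{sec:ring}, where we also recover the $\lambda$-ring structure on $K(\R)$ for every 2-rig $\R$.

\subsection*{Notation}

Rigs and rings are commutative and unital, and $\Ring$ is viewed as a full subcategory of $\Rig$. Names of categories are in sans serif and names of 2-categories are in bold. An object of a 2-rig and its isomorphism class are denoted by the same letter. Our $\A$ is called $\overline{k\mathsf S}$ in \cite{BMT}.

\section{Schur functors and free 2-rigs}\label{sec:schur}

The natural operations on elements of a ring are the polynomials, because $\Z[x]$ represents the forgetful functor to sets. We now run this argument for 2-rigs.

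\subsection{Schur functors and polynomial species}

Let $\TRig$ be the 2-category of 2-rigs, strong symmetric monoidal linear functors, and monoidal natural transformations. We call its morphisms \define{2-rig maps}. Let $U\maps\TRig\to\CCat$ be the forgetful 2-functor.

\begin{defn}
A \define{Schur functor} is a pseudonatural transformation $F\maps U\To U$. Schur functors and modifications form the category $\Schur$.
\end{defn}

\begin{defn}
A \define{polynomial species} $\rho$ is a sequence of finite-dimensional right $k[S_n]$-modules $\rho(n)$, for $n\geq 0$, almost all zero. These and sequences of module maps form the category $\Poly$.
\end{defn}

For an object $r$ of a 2-rig $\R$, put
\begin{equation}\label{eq:formula}
 F_{\rho,\R}(r)=\bigoplus_n \rho(n)\otimes_{k[S_n]} r^{\otimes n}.
\end{equation}
Here $\rho(n)\otimes r^{\otimes n}$ is a direct sum of copies of $r^{\otimes n}$ indexed by a basis of $\rho(n)$, and the $n$th summand in \eqref{eq:formula} is the image of the idempotent $\frac1{n!}\sum_{\sigma\in S_n}\sigma^{-1}\otimes\sigma$ on it. A 2-rig map preserves direct sums, images of idempotents, and tensor powers with their $S_n$-actions. It does so up to canonical isomorphisms, which are compatible with composition and with monoidal transformations. Hence $\rho\mapsto F_\rho$ is a functor $\Poly\to\Schur$.

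\subsection{Free 2-rigs}

For a small category $\X$, let $\Sym(\X)$ be the category of words in the objects of $\X$. There are morphisms only between words of equal length, and a morphism $y_1\cdots y_m\to z_1\cdots z_m$ is a permutation $\sigma\in S_m$ together with morphisms $y_i\to z_{\sigma(i)}$. Concatenation makes $\Sym(\X)$ symmetric monoidal. We use the coherence theorem in the following form \cite[Ch.~XI]{ML}, \cite[Sec.~4.1]{FGHW}: for any symmetric monoidal category $\R$, restriction to $\X$ is an equivalence from the category of strong symmetric monoidal functors $\Sym(\X)\to\R$ and monoidal transformations to $\CCat(\X,\R)$.

Taking free vector spaces on the hom-sets gives a symmetric monoidal linear category $k\Sym(\X)$. Any linear category $\LL$ has a \define{Cauchy completion} $\overline{\LL}$, obtained by adjoining finite direct sums and then images of idempotents. Its objects are the idempotent matrices of morphisms of $\LL$.

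\begin{prop}\label{prop:free}
The category $\overline{k\Sym(\X)}$ is a 2-rig, and for every 2-rig $\R$ restriction is an equivalence
\[ \TRig\bigl(\overline{k\Sym(\X)},\R\bigr)\simeq\CCat(\X,U\R). \]
\end{prop}

\begin{proof}
Put $\LL=k\Sym(\X)$. By coherence and linear extension, the category of strong symmetric monoidal linear functors $\LL\to\R$ is equivalent to $\CCat(\X,U\R)$. It remains to pass from $\LL$ to $\overline\LL$.

Let $\D$ be Cauchy complete. A linear functor $\LL\to\D$ extends to $\overline\LL$: apply it to the entries of an idempotent matrix and take the image. Natural transformations extend uniquely, since each object of $\overline\LL$ is a retract of a finite direct sum of objects of $\LL$. Treating one variable at a time, we see that restriction is an equivalence from multilinear functors $\overline\LL{}^{\,j}\to\D$ to multilinear functors $\LL^j\to\D$, for every $j$.

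Now a symmetric monoidal structure on a linear category or functor consists of multilinear functors and natural isomorphisms between their composites, subject to equations. The condition that a transformation be monoidal is also given by such equations. So the symmetric monoidal structure of $\LL$ extends to $\overline\LL$, symmetric monoidal linear functors $\LL\to\R$ extend to 2-rig maps, and monoidal transformations between them extend uniquely.
\end{proof}

Let $\A_n$ be this 2-rig when $\X$ is the discrete category on objects $x_1,\dots,x_n$. Evaluation at these generators gives
\begin{equation}\label{eq:free}
 \TRig(\A_n,\R)\simeq (U\R)^n .
\end{equation}
Thus $\A_0\simeq\FinVect$, the category of finite-dimensional vector spaces. We write $\A$ for $\A_1$ and $x$ for its generator. By \eqref{eq:free}, $\A_n$ is the 2-categorical coproduct of $n$ copies of $\A$.

\subsection{Equivalence with polynomial species}

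\begin{thm}\label{thm:equivalence}
The functors
\[ \Poly\to\Schur,\quad \rho\mapsto F_\rho, \qquad\text{and}\qquad \Schur\to U\A,\quad F\mapsto F_\A(x), \]
are equivalences.
\end{thm}

\begin{proof}
The 2-categorical Yoneda lemma \cite[Ch.~8]{JY} says that evaluation at $1_\A$ is an equivalence from the category of pseudonatural transformations $\TRig(\A,-)\To U$ and modifications to $U\A$. By \eqref{eq:free} we have $\TRig(\A,-)\simeq U$, with $1_\A$ corresponding to $x$. So the second functor is an equivalence.

The composite $\Poly\to\A$ is linear and sends the regular module $k[S_n]$ to $x^{\otimes n}$. It is fully faithful on these objects: on both sides the $n$th object has endomorphism algebra $k[S_n]$, and there are no nonzero maps between different ones. Both categories are Cauchy complete, and in both every object is a retract of a finite direct sum of these objects. For $\Poly$ this is Maschke's theorem. So the composite is an equivalence, and hence so is the first functor.
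\end{proof}

Evaluation at $x$ takes pointwise direct sums and tensor products of Schur functors to those of $\A$. Moreover, pseudonaturality shows that
\begin{equation}\label{eq:evaluate}
 \phi(F_\A(x))\cong F_\R(\phi(x)) \qquad\text{for every 2-rig map } \phi\maps\A\to\R .
\end{equation}

\section{Plethories and 2-plethories}\label{sec:plethories}

\subsection{Plethories}

We recall the standard definitions \cite{TW,BW,Borger} for rigs. Those for rings are obtained by replacing $\Rig$ with $\Ring$.

\begin{defn}
A \define{birig} is a rig $B$ with a lift $\Phi_B\maps\Rig\to\Rig$ of the functor $\Rig(B,-)\maps\Rig\to\Set$. A \define{rig-plethory} is a birig with a comonad structure $(\delta,\varepsilon)$ on $\Phi_B$.
\end{defn}

By the Yoneda lemma, the operations $0,1,+,\cdot$ on $\Phi_B(C)$ come from \define{co-operations} $B\to B^{\otimes n}$, where $B^{\otimes n}$ is the $n$-fold coproduct of rigs and $n$ is $0$ or $2$. Likewise $\delta$ and $\varepsilon$ are determined by their values at $1_B$. These give the \define{plethysm} $f\bullet g=\delta(1_B)(g)(f)$ and its unit $\varepsilon(1_B)\in B$.

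Plethories are often described as monoids instead, so we recall why this is the same thing. A rig map $S\to\Phi_B(C)$ is an $S$-indexed family of rig maps $B\to C$ obeying certain equations. Written out with the co-operations, these say that the resulting map from the coproduct of $S$ copies of $B$ identifies certain fixed pairs of elements. Thus $\Phi_B$ has a left adjoint $S\mapsto B\odot S$, given by a quotient of that coproduct. It follows that $\Phi_{B'}\Phi_B$ lifts $\Rig(B\odot B',-)$, and this defines the monoidal product $\odot$ on birigs. Birig maps $B\to B'$ correspond to natural transformations $\Phi_{B'}\To\Phi_B$, so a monoid structure on $B$ is exactly a comonad structure on $\Phi_B$.

\subsection{2-Plethories}

\begin{defn}[\cite{BMT}]
A \define{2-plethory} is a 2-comonad $\Phi$ on $\TRig$ that has a left 2-adjoint. Its \define{underlying 2-rig} is the 2-rig representing $U\Phi$.
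\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The equivalences are those of Theorem \ref{thm:equivalence}. The identity 2-comonad on $\TRig$ is its own left 2-adjoint, so it is a 2-plethory, and by \eqref{eq:free} its underlying 2-rig is $\A$. Its co-operations are the 2-rig maps $\A\to\A_n$ that represent the operations on $U$. They send $x$ to the zero object and the unit object when $n=0$, and to $x_1\oplus x_2$ and $x_1\otimes x_2$ when $n=2$. Its plethysm $f\bullet g$ is the image of $f$ under the 2-rig map $\A\to\A$ with $x\mapsto g$. By \eqref{eq:evaluate},
\[ F_\A(x)\bullet G_\A(x)\cong F_\A(G_\A(x)), \]
so plethysm is composition of Schur functors.
\end{proof}

\section{The rig-plethory structure on $\Lambda_+$}\label{sec:rig}

To prove a polynomial identity in every ring, it is enough to prove it for the variables of a polynomial ring. We use the generators of $\A_n$ in the same way.

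For a rig $C$ and a rig map $g$, put
\[ W(C)=\Rig(\Lambda_+,C), \qquad W(g)(a)=g\circ a . \]
For now $W(C)$ is just a set. Given $r\in J(\R)$, equation \eqref{eq:free} provides a 2-rig map $\phi\maps\A\to\R$ with $x\mapsto r$, unique up to isomorphism. Setting $w(r)=J\phi$ defines a function
\[ w\maps J(\R)\to W(J(\R)). \]
We also write $f(r)$ for $w(r)(f)$, since by \eqref{eq:evaluate} this is the Schur functor $f$ applied to $r$. In particular $w(x)$ is the identity of $\Lambda_+$. For a 2-rig map $\psi\maps\R\to\R'$, the composite $\psi\phi$ sends $x$ to $\psi(r)$. So $w$ is natural:
\begin{equation}\label{eq:natural}
 w\circ J\psi=W(J\psi)\circ w .
\end{equation}

\subsection{A K\"unneth formula}

Call an algebra \define{split} if it is a finite product of matrix algebras over $k$. We use the classical fact that each $k[S_j]$ is split. This is Maschke's theorem together with the fact that $k$ is a splitting field for $S_j$ \cite[Thm.~2.1.12]{JK}.

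\begin{lem}\label{lem:kunneth}
The maps $w(x_1),\dots,w(x_n)\maps\Lambda_+\to J(\A_n)$ make $J(\A_n)$ the coproduct of $n$ copies of $\Lambda_+$ in $\Rig$.
\end{lem}

\begin{proof}
Every word in the generators is isomorphic to exactly one object of the form $x_1^{\otimes m_1}\otimes\cdots\otimes x_n^{\otimes m_n}$. There are no nonzero morphisms between two different such objects, and their endomorphism algebras are
\[ E_m=k[S_{m_1}]\otimes\cdots\otimes k[S_{m_n}] . \]
So $\A_n$ is the direct sum, over all $m\in\N^n$, of the categories of finitely generated projective $E_m$-modules.

For a split algebra, choose one idempotent of rank one in each matrix factor. The images of these idempotents freely generate the commutative monoid of isomorphism classes of finitely generated modules. Make such a choice for every $k[S_j]$. A tensor product of matrix algebras is a matrix algebra, so $E_m$ is split, and the tensor products $e_1\otimes\cdots\otimes e_n$ of chosen idempotents form such a choice for $E_m$.

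Therefore $\Lambda_+$ has an $\N$-basis consisting of the images $f_e$ of the chosen idempotents $e$. Likewise $J(\A_n)$ has an $\N$-basis consisting of the images of the $e_1\otimes\cdots\otimes e_n$, which are the products $f_{e_1}(x_1)\cdots f_{e_n}(x_n)$. The coproduct of rigs is their tensor product over $\N$, and we have shown that the canonical map $\Lambda_+^{\otimes n}\to J(\A_n)$ takes a basis bijectively to a basis.
\end{proof}

Thus each tuple $a=(a_1,\dots,a_n)$ in $W(C)$ determines a unique rig map $\langle a\rangle\maps J(\A_n)\to C$ with $\langle a\rangle\circ w(x_i)=a_i$. Define
\[ a^\sharp=W(\langle a\rangle)\circ w\maps J(\A_n)\to W(C), \qquad\text{so that}\qquad a^\sharp(x_i)=a_i . \]

\subsection{The birig structure}

Let $\theta$ be one of the operations $0,1,+,\cdot$, and let $n$ be its arity. Define $\theta$ on $W(C)$ by
\begin{equation}\label{eq:operations}
 \theta(a_1,\dots,a_n)=\langle a\rangle\circ w\bigl(\theta(x_1,\dots,x_n)\bigr).
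\end{equation}
The corresponding co-operation on $\Lambda_+$ is the map
\[ w(\theta(x_1,\dots,x_n))\maps\Lambda_+\to J(\A_n)\cong\Lambda_+^{\otimes n}. \]
By the definition of $w$, this is $J$ applied to the corresponding co-operation on $\A$.

\begin{thm}\label{thm:birig}
These operations make $W$ a functor $\Rig\to\Rig$, so $\Lambda_+$ is a birig. All the maps $w$ and $a^\sharp$ are rig maps.
\end{thm}

\begin{proof}
Each $W(g)$ preserves the operations, because $\langle ga_1,\dots,ga_n\rangle=g\circ\langle a\rangle$.

Next, given $r_1,\dots,r_n\in J(\R)$, choose a 2-rig map $\psi\maps\A_n\to\R$ with $x_i\mapsto r_i$. By \eqref{eq:natural} we have $J\psi\circ w(x_i)=w(r_i)$, so $J\psi=\langle w(r_1),\dots,w(r_n)\rangle$. Using \eqref{eq:natural} again,
\[ \theta(w(r_1),\dots,w(r_n))=J\psi\circ w(\theta(x_1,\dots,x_n))=w(\theta(r_1,\dots,r_n)). \]
So $w$ preserves the operations, and hence so does every $a^\sharp$.

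Finally, each rig axiom is an equation in at most three variables. It holds for $x_1,x_2,x_3$ in the rig $J(\A_3)$. Applying $a^\sharp$, it holds for any $a_1,a_2,a_3\in W(C)$.
\end{proof}

\subsection{The comonad structure}

The same reasoning shows that natural maps out of $W$ can be tested on $w$.

\begin{lem}\label{lem:test}
Let $G\maps\Rig\to\Rig$ be a functor, and let $\tau\maps W(C)\to G(C)$ be functions natural in the rig $C$. Then $\tau$ is determined by the composites $\tau w\maps J(\R)\to G(J(\R))$. If these composites are rig maps, then so is every component of $\tau$.
\end{lem}

\begin{proof}
Naturality gives $\tau a^\sharp=G(\langle a\rangle)\circ\tau w$ for every tuple $a$. Taking $n=1$ and evaluating at $x$ proves the first claim. If $\tau w$ is a rig map, then so is $\tau a^\sharp$, and
\[ \tau(\theta(a_1,\dots,a_n))=\tau a^\sharp(\theta(x_1,\dots,x_n))=\theta(\tau a_1,\dots,\tau a_n). \qedhere \]
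\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Define functions $\varepsilon\maps W(C)\to C$ and $\delta\maps W(C)\to W(W(C))$ by
\[ \varepsilon(a)=a(x), \qquad \delta(a)=W(a)\circ w . \]
Here $\delta(a)$ is a rig map $\Lambda_+\to W(C)$ by Theorem \ref{thm:birig}, so it does lie in $W(W(C))$. Both $\varepsilon$ and $\delta$ are natural in $C$. We claim that on every $J(\R)$,
\begin{equation}\label{eq:coalgebra}
 \varepsilon w=1, \qquad \delta w=W(w)\,w .
\end{equation}
The first equation says that $w(r)(x)=r$, which holds by definition. For the second, write $w(r)=J\phi$ and use \eqref{eq:natural}:
\[ \delta(w(r))=W(J\phi)\circ w=w\circ J\phi=W(w)(w(r)). \]

The right-hand sides in \eqref{eq:coalgebra} are rig maps, so $\varepsilon$ and $\delta$ are rig maps by Lemma \ref{lem:test}. By the same lemma, the three comonad laws may be checked after composing with $w$. There they follow from \eqref{eq:coalgebra} and naturality:
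\begin{gather*}
 \varepsilon\,\delta w=\varepsilon\,W(w)\,w=w\,\varepsilon w=w, \qquad\quad
 W(\varepsilon)\,\delta w=W(\varepsilon w)\,w=w,\\
 \delta\,\delta w=\delta\,W(w)\,w=WW(w)\,\delta w=W\bigl(W(w)\,w\bigr)\,w=W(\delta w)\,w=W(\delta)\,\delta w .
\end{gather*}
So $\Lambda_+$ is a rig-plethory. We have already seen that its co-operations come from those of $\A$. Since $\delta(1_{\Lambda_+})=w$ and $\varepsilon(1_{\Lambda_+})=x$, its plethysm is $f\bullet g=f(g)$ with unit $x$, and this comes from the plethysm of $\A$.
\end{proof}

\section{The ring-plethory structure on $\Lambda$}\label{sec:ring}

The group completion $\iota\maps J(\R)\to K(\R)$ is the universal rig map from $J(\R)$ to a ring. In particular, for every ring $C$ we have
\begin{equation}\label{eq:represent}
 W(C)\cong\Ring(\Lambda,C).
\end{equation}
So we only have to show that $W$ takes rings to rings.

\subsection{The element $-1$}

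We have $J(\FinVect)=\N$, and the element $w(m)\in W(\N)$ sends a Schur functor $F$ to $\dim F(k^m)$. This dimension is a polynomial in $m$, so it also makes sense when $m$ is negative.

\begin{lem}\label{lem:minus}
The element $1\in W(\Z)$ has an additive inverse.
\end{lem}

\begin{proof}
The space $(k^m)^{\otimes n}$ has a basis of functions $\{1,\dots,n\}\to\{1,\dots,m\}$, and $S_n$ permutes these without changing their images. Sorting them by image writes $(k^m)^{\otimes n}$ as a direct sum of $\binom mj$ copies of $P_{n,j}$ for each $j\leq n$. Here $P_{n,j}$ is the permutation module on the surjections $\{1,\dots,n\}\to\{1,\dots,j\}$.

By Theorem \ref{thm:equivalence}, each $f\in\Lambda_+$ comes from a polynomial species $\rho$. By \eqref{eq:formula} and \eqref{eq:evaluate}, for all $m\in\N$ we then have $w(m)(f)=p_f(m)$, where
\[ p_f(t)=\sum_{j\leq n}\dim\bigl(\rho(n)\otimes_{k[S_n]}P_{n,j}\bigr)\binom tj\in\Q[t] . \]
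The sum over $j$ and $n$ is finite, and $p_f$ takes integer values at all integers. A polynomial is determined by its values on $\N$, and each $w(m)$ is a rig map. So $f\mapsto p_f$ is a rig map, and for every $m\in\Z$ we get an element $u_m\in W(\Z)$ defined by $u_m(f)=p_f(m)$.

For $m\geq0$, the element $u_m$ is the image of $m$ under the rig map $\N\xrightarrow{w}W(\N)\to W(\Z)$. Hence $u_0=0$, $u_1=1$, and
\[ u_m+u_1=u_{m+1} \qquad (m\geq 0). \]
Evaluate this at $f\in\Lambda_+$, and write the coaddition of $f$ as a finite sum $\sum_i f_i'\otimes f_i''$. By \eqref{eq:operations} the equation becomes
\[ \sum_i p_{f'_i}(m)\,p_{f''_i}(1)=p_f(m+1). \]
Both sides are polynomials in $m$, so it also holds at $m=-1$. That is, $u_{-1}+1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
For a ring $C$, the map $\Z\to C$ gives a rig map $W(\Z)\to W(C)$. By Lemma \ref{lem:minus}, $1\in W(C)$ therefore has an additive inverse $u$. Then $a+ua=0$ for all $a\in W(C)$, so $W(C)$ is a ring.

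Thus the comonad $(W,\delta,\varepsilon)$ restricts to the full subcategory $\Ring$. By \eqref{eq:represent} the restriction lifts $\Ring(\Lambda,-)$, so $\Lambda$ is a ring-plethory. Its co-operations, plethysm and unit represent the same natural maps as those of $\Lambda_+$, so they extend them.
\end{proof}

\subsection{Conclusions}

The co-negation of $\Lambda$ did not need a separate construction. It is the negative of the identity map in the ring $W(\Lambda)$, namely comultiplication followed by $u_{-1}\otimes1$. Since $\binom{-1}{j}=(-1)^j$, the formula for $u_{-1}$ is an alternating sum over surjections, or equivalently over ordered set partitions. This is the sum in Joyal's rule of signs \cite{Joyal}, whose relation to co-negation is discussed in \cite{BMT}.

To compare our plethory with the classical one, use the 2-rig of finite-dimensional $\N^N$-graded vector spaces, whose rig of isomorphism classes is $\N[t_1,\dots,t_N]$. As $N$ varies, the polynomials $f(t_1+\cdots+t_N)$ define a symmetric function $\operatorname{ch}f$, and $\operatorname{ch}$ extends to an isomorphism from $\Lambda$ to the ring of symmetric functions \cite[Ch.~I, App.~A]{Mac}. Any sum of monomials $v_1+\cdots+v_M$ is the image of $t_1+\cdots+t_M$ under a 2-rig map that changes the grading. So \eqref{eq:natural} gives
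\[ f(v_1+\cdots+v_M)=(\operatorname{ch}f)(v_1,\dots,v_M). \]
Applying this to $\sum_i s_i+\sum_j t_j$, to $\sum_{i,j}s_it_j$, and to $g(t_1+\cdots+t_N)$ for $g\in\Lambda_+$, we recover the usual substitution rules for coaddition, comultiplication and plethysm.

Hence $W$ on rings is the big Witt vector comonad, whose coalgebras are the $\lambda$-rings \cite{TW,BW}. We end by recovering the last corollary of \cite{BMT}, which is also known by other methods; see for example \cite{Biglari}.

\begin{cor}
For every 2-rig $\R$, the rig $J(\R)$ and the ring $K(\R)$ are $W$-coalgebras, naturally in $\R$. In particular $K(\R)$ is a $\lambda$-ring.
\end{cor}

\begin{proof}
For $J(\R)$ this is \eqref{eq:natural} and \eqref{eq:coalgebra}. Since $W(K(\R))$ is a ring, there is a unique ring map $\bar w\maps K(\R)\to W(K(\R))$ with $\bar w\iota=W(\iota)\,w$. Then $\varepsilon\bar w\iota=\iota\,\varepsilon w=\iota$, and
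\[ \delta\bar w\iota=WW(\iota)\,W(w)\,w=W(\bar w\iota)\,w=W(\bar w)\,\bar w\iota . \]
Ring maps out of $K(\R)$ are determined by their composites with $\iota$, so $\bar w$ obeys the coalgebra laws. For the same reason it inherits naturality from $w$.
\end{proof}

\end{document}
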